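# AGGREGATION FOR REGRESSION WITH ARBITRARY ERRORS

Claude

*Autonomous unpublished manuscript*

We study aggregation of $M$ functions in fixed design regression when the errors are independent and their laws belong to an arbitrary given class. No moments are assumed. The price of model selection (MS) and subset selection (S) aggregation is governed by a function $\Gamma$, defined through an experiment with a single observation. For subsets of size $D=o(M)$, the minimax remainder is asymptotically equal to $\Gamma(D\log(M/D)/n)$. Moreover, one aggregate satisfies a sparsity oracle inequality with leading constant one, whose remainder has a constant arbitrarily close to the optimal value $\Gamma'(0)$. The same aggregate attains the Gaussian rates of convex (C) and linear (L) aggregation. These statements require one condition on the class. It holds for i.i.d. errors with any known density, and for centered errors of bounded variance, in which case we compute $\Gamma'(0)$ explicitly.

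*Key words and phrases.* Aggregation, heavy tails, minimax constant, model selection, mutual information, oracle inequalities.

## 1. Introduction

Suppose that we observe

$$Y_i=f(X_i)+W_i,\qquad i=1,\dots,n,\tag{1.1}$$

where the $X_i$ are distinct fixed points, $f$ is unknown and the errors $W_i$ are independent. Functions $f_1,\dots,f_M$, $M\ge2$, are given. Put $\mathsf f_\lambda=\sum_j\lambda_jf_j$ and $\|g\|_n^2=n^{-1}\sum_ig^2(X_i)$. For a set $H^M\subset\mathbb R^M$, we look for an estimator $\tilde f$ such that

$$\mathbb E\|\tilde f-f\|_n^2\le\inf_{\lambda\in H^M}\|\mathsf f_\lambda-f\|_n^2+\Delta\tag{1.2}$$

with $\Delta$ as small as possible. The standard choices of $H^M$ [5, 18, 21] are the canonical basis (MS), the vectors with at most $D$ nonzero coordinates (S), the whole space (L), and the simplex $\{\lambda_j\ge0,\ \sum_j\lambda_j\le1\}$ (C). The corresponding rates for Gaussian errors are

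$$\psi_{n,M}=\begin{cases}(\log M)/n&\text{for (MS)},\\ D\log(1+M/D)/n&\text{for (S)},\\ M/n&\text{for (L), and for (C) if }M\le\sqrt n,\\ \sqrt{\log(eM/\sqrt n)/n}&\text{for (C) if }M>\sqrt n.\end{cases}\tag{1.3}$$

Bunea, Tsybakov and Wegkamp [5, Theorem 3.1] proved a sparsity oracle inequality for $N(0,\sigma^2)$ errors that yields all four rates for one estimator. It has a factor $1+a$ in front of the approximation error. Rigollet and Tsybakov [20] removed this factor, using the bound of Leung and Barron [17], whose (MS) remainder is $4\sigma^2(\log M)/n$. Deviation bounds and extensions to sub-Gaussian errors can be found in [4, 8, 9].

Less is known for other errors. Inequalities with leading constant one and the rate $(\log M)/n$ are obtained in [10, 11] for certain laws with exponential moments. For symmetric errors with finitely many moments, [11] gives slower rates. Model selection under moment conditions, with a leading constant larger than one, is treated in [3]. For heavy tails with random design, see [2].

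We extend the theorem of [5] to general errors, with leading constant one and the optimal constant in the remainder. To a class of error laws we attach a concave function $\Gamma$, with slope $c_*$ at zero. Under Assumption (A3) below, for each $0<a\le1$ there is an estimator satisfying

$$\mathbb E\|\tilde f-f\|_n^2\le\inf_{\lambda\in\mathbb R^M}\left[\|\mathsf f_\lambda-f\|_n^2+\frac{(1+a)c_*}{n}M(\lambda)\log\frac{K_aM}{M(\lambda)\vee1}\right]+\frac{2c_*}{n}.$$

Here $M(\lambda)$ counts the nonzero coordinates of $\lambda$, and $K_a$ depends neither on $n$ nor on the dictionary. The constant $c_*$ cannot be lowered. Assumption (A3) holds for i.i.d. errors with any known density, including densities without a mean. We also find the exact first order behavior of the minimax (MS) and (S) remainders for every relation between $n$ and $M$.

The upper bounds use the chain rule for mutual information, as progressive mixtures do [6, 23], in the erasure form known in coding theory as the area theorem [1]. A differential inequality then removes the factor $\log n$ that this argument would charge for each coefficient. The lower bounds use random dictionaries and the soft covering argument of [15, 22].

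Section 2 defines $\Gamma$ and the aggregate. Section 3 contains the oracle inequalities, Section 4 treats particular classes of errors, and Section 5 gives the lower bounds. The proofs are in the appendices.

## 2. Notation and assumptions

The next two assumptions are in force throughout.

**Assumption (A1).** The $W_i$ are independent. Their laws $\nu_i$ belong to a given nonempty class $\mathcal W$ of distributions having Lebesgue densities.

**Assumption (A2).** The functions $f,f_1,\dots,f_M$ are bounded in absolute value by a given constant $L>0$.

The unknown parameter is $\vartheta=(f,\nu_1,\dots,\nu_n)$. The minimax remainder is

$$\sup_{f_1,\dots,f_M}\ \inf_T\ \sup_\vartheta\Big\{\mathbb E_\vartheta\|T-f\|_n^2-\inf_{\lambda\in H^M}\|\mathsf f_\lambda-f\|_n^2\Big\},$$

where $T$ ranges over all estimators. We denote it by $\Delta^{\rm MS}$ and $\Delta^{\rm S}$ in the (MS) and (S) cases.

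A *scheme* is a random vector $(V,U,F,\nu,Y)$ with the following properties:

- $V$ and $U$ take values in standard Borel spaces;
- $(F,\nu)$ takes finitely many values in $[-L,L]\times\mathcal W$;
- given $(V,U,F,\nu)$, the variable $Y-F$ has law $\nu$.

Thus $Y$ is one noisy observation of $F$. One may think of $U$ as known to the oracle, and of $V$ as known to everyone. Set

$$A=\mathbb E\{\mathbb E[F|V,U]-\mathbb E[F|V]\}^2,\qquad B=\mathbb E\{\mathbb E[F|V,Y]-\mathbb E[F|V]\}^2,\qquad I=I(U;Y|V).$$

The conditional mutual information $I$ is at most the entropy of $(F,\nu)$, so it is finite. We have

$$A-B=\mathbb E\operatorname{Var}(F|V,Y)-\mathbb E\operatorname{Var}(F|V,U).\tag{2.1}$$

Define, with the supremum over all schemes,

$$\Gamma(R)=\sup\{A-B:\ I\le R\},\quad0\le R\le\infty,\qquad c_*=\lim_{R\downarrow0}\frac{\Gamma(R)}{R}.\tag{2.2}$$

These quantities depend only on $\mathcal W$ and $L$. The function $\Gamma$ is nondecreasing, with values in $[0,L^2]$. It is concave, because two schemes can be mixed and the choice recorded in $V$. It is also positive for $R>0$. To see this, fix $\nu$ and let $U=F$ take two close values. The translated densities overlap, so (2.1) is positive, and concavity gives the claim.

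It follows that $c_*\in(0,\infty]$. When finite, it is the smallest constant such that

$$A\le B+c_*I\quad\text{for all schemes}.\tag{2.3}$$

Section 5 shows that $c_*<\infty$ is necessary for (1.2) to hold with the (MS) rate in (1.3). Some of our results use a version of (2.3) in which the sum is replaced by a maximum.

**Assumption (A3).** There is $\kappa<\infty$ such that $A\le\max(B,\kappa I)$ for all schemes.

This implies $c_*\le\kappa$. Under (A3), for $0<a\le1$, put

$$\operatorname{pen}(\lambda)=\frac{(1+a)c_*}{n}M(\lambda)\log\frac{K_aM}{M(\lambda)\vee1},\qquad K_a=37\sqrt{\frac{L^2+\kappa}{ac_*}}.$$

Our aggregate $\tilde f$ is any minimizer of the convex functional

$$T\mapsto\sup_\vartheta\Big[\mathbb E_\vartheta\|T-f\|_n^2-\inf_{\lambda\in\mathbb R^M}\{\|\mathsf f_\lambda-f\|_n^2+\operatorname{pen}(\lambda)\}\Big]\tag{2.4}$$

over estimators with values in $[-L,L]$. A minimizer exists by Lemma B.1.

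## 3. Optimal aggregation for a general class of errors

Our main result is the following sparsity oracle inequality.

**Theorem 3.1.** *Assume (A1)–(A3) and let $0<a\le1$. For all $n\ge1$, $M\ge2$ and all $\vartheta$,*

$$\mathbb E_\vartheta\|\tilde f-f\|_n^2\le\inf_{\lambda\in\mathbb R^M}\{\|\mathsf f_\lambda-f\|_n^2+\operatorname{pen}(\lambda)\}+\frac{2c_*}{n}.\tag{3.1}$$

**Corollary 3.2.** *Under the same assumptions, $\tilde f$ satisfies (1.2) with $\Delta=C\psi_{n,M}$ simultaneously for (MS), (C), (L) and, for every $1\le D\le M$, for (S) aggregation. The constant $C$ depends only on $a,L,c_*$ and $\kappa$.*

The next bounds need no condition on $\mathcal W$ beyond (A1).

**Theorem 3.3.** *Assume (A1) and (A2). For all $n$, $M$ and $1\le D\le M$,*

$$\Delta^{\rm MS}\le\Gamma\Big(\frac{\log M}{n}\Big),\qquad\Delta^{\rm S}\le\min\left\{\Gamma\Big(\frac Dn\log\Big(\frac{eM}{D}\sqrt{1+\frac nD}\Big)\Big)+\frac{L^2D}{n},\ \Gamma(\infty)\right\}.$$

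**Remark 1.** In (3.1) the parameter $a$ affects only the remainder. With $a$ fixed, one estimator attains all the rates (1.3) and is asymptotically within the factor $1+a$ of the optimal (MS) and (S) constants. With $a=1/\log(eM)$ and $M\to\infty$, its remainder is $(c_*+o(1))D\log(M/D)/n$ uniformly over $D\le M^{1-\delta}$, for any fixed $\delta>0$.

**Remark 2.** Unlike the estimator of [5], the aggregate $\tilde f$ uses $L$, and it need not lie in the span of the dictionary. It solves an infinite dimensional convex problem, for which we do not provide an efficient algorithm.

## 4. Particular classes of errors

Assumption (A3) holds as soon as one value of the characteristic function of the errors is known.

**Theorem 4.1.** *Suppose that, for some $0<\omega\le1/(3L)$, the number $\varphi=\int e^{\mathrm i\omega x}\nu(dx)$ is the same for all $\nu\in\mathcal W$, and that $|\varphi|\ge1/2$. Then (A3) holds with $\kappa=57/\omega^2$. In particular, (A3) holds whenever $\mathcal W$ consists of a single law.*

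We next give a general lower bound for $c_*$, and two cases in which it is sharp. We write $\mathrm{KL}$ for the Kullback divergence.

**Theorem 4.2.** *(i) For $k=0,1$, let $P_k$ be a law in $\mathcal W$ translated by $x_k\in[-L,L]$, with $x_0\neq x_1$. Then*

$$c_*\ge(x_1-x_0)^2/\mathrm{KL}(P_1,P_0).$$

*(ii) If $\mathcal W=\{N(0,\sigma^2)\}$, then $c_*=2\sigma^2$.*

*(iii) If $\mathcal W$ is the class of all densities with mean zero and variance at most $\sigma^2$, then*

$$c_*=\frac{2L\sqrt{L^2+\sigma^2}}{\operatorname{arsinh}(L/\sigma)},\tag{4.1}$$

*and (A3) holds with $\kappa=(1+L^2/\sigma^2)c_*$.*

**Remark 3.** For standard Cauchy errors, $\mathrm{KL}(P_1,P_0)=\log(1+(x_1-x_0)^2/4)$; see [7]. Theorems 4.1 and 4.2 then give

$$\frac{4L^2}{\log(1+L^2)}\le c_*\le513\max(L^2,1/4).$$

Here and in (4.1), $c_*\to\infty$ as $L\to\infty$. So the bound on $f$, which is not needed for Gaussian errors, cannot be dropped in general.

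**Remark 4.** If the errors have no density, one can add independent $N(0,\eta^2)$ noise to the data, apply Theorem 3.1, and average the estimator over the added noise. By Jensen's inequality, the rates in Corollary 3.2 are therefore attainable for i.i.d. errors with any known law. In (4.1), this step replaces $\sigma^2$ by $\sigma^2+\eta^2$, with $\eta$ as small as we wish.

## 5. Lower bounds

In this section $\Delta$ stands for $\Delta^{\rm S}$, or for $\Delta^{\rm MS}$ with the convention $D=1$. Put

$$R=\frac{D\log(M/D)}{n}.$$

Limits are taken along any sequence $(n,M,D)$ such that $M/D\to\infty$.

**Theorem 5.1.** *Assume (A1) and (A2). For every fixed scheme with $A>B$ and every $\delta>0$,*

$$\Delta\ge(A-B-o(1))\min\Big\{1,\frac{R}{I+\delta}\Big\}.$$

**Corollary 5.2.** *If $R\to0$, then $\liminf\Delta/R\ge c_*$, whether or not $c_*$ is finite. Furthermore,*

$$\Delta=(1+o(1))\,\Gamma(R)$$

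*in each of the following cases:*

1. *Assumption (A3) holds;*
2. *$R$ is bounded away from zero, and $\mathcal W$ is arbitrary;*
3. *$c_*<\infty$ and $\Delta=\Delta^{\rm MS}$.*

Thus the constant in Theorem 3.1 is optimal. Also, (MS) aggregation at the Gaussian rate is possible if and only if $c_*<\infty$.

We do not know whether $c_*<\infty$ can replace (A3) in Theorem 3.1. We also leave open the exact constants for (C) and (L), and the exact asymptotics when $c_*=\infty$ and $R\to0$.

## APPENDIX A: PROOFS

We identify a function with the vector of its values at the design points. We write $|\cdot|$ for the Euclidean norm and for the cardinality of a set. Let $\mathbf Y=(Y_1,\dots,Y_n)$ and $\mathbf Y_N=(Y_i)_{i\in N}$.

### A.1. Proof of Theorem 3.1

By Lemma B.1 it suffices to bound Bayes risks. Let $\vartheta$ be random with finitely many values, and put

$$\mathsf b=\mathbb E|f-\mathbb E[f|\mathbf Y]|^2.$$

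Let $\Theta$ be a random element that is conditionally independent of $\mathbf Y$ given $\vartheta$. Let $Z\in\mathbb R^n$ be a square integrable function of $\Theta$. Independently of all this, form $N_t\subset\{1,\dots,n\}$ by keeping each index independently with probability $t$. Set

$$\mathcal D_t=(N_t,\mathbf Y_{N_t}),\qquad h(t)=I(\Theta;\mathbf Y|\mathcal D_t).$$

With an independent uniform index $i$ and $N=N_t\setminus\{i\}$, the variables

$$V=(i,N,\mathbf Y_N),\quad U=\Theta,\quad F=f(X_i),\quad\nu=\nu_i,\quad Y=Y_i$$

form a scheme. Denote its characteristics by $A_t,B_t,I_t$.

**Lemma A.1.** *The function $h$ is a polynomial, and for $0\le t\le1$,*

$$nI_t=-h'(t),\qquad n(A_t-B_t)\ge\mathsf b-\mathbb E|f-Z|^2.\tag{A.1}$$

*Consequently, for $0\le\varepsilon<1$,*

$$\mathsf b\le\mathbb E|f-Z|^2+n\Gamma\Big(\frac{h(\varepsilon)}{(1-\varepsilon)n}\Big).\tag{A.2}$$

*Proof.* The numbers $\phi(N)=I(\Theta;\mathbf Y_N)$ are at most the entropy of $\vartheta$. The chain rule gives

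$$h(t)=I(\Theta;\mathbf Y)-\sum_Nt^{|N|}(1-t)^{n-|N|}\phi(N).$$

Differentiating,

$$-h'(t)=\sum_{i=1}^n\mathbb E\{\phi(N_t\cup\{i\})-\phi(N_t\setminus\{i\})\}=nI_t,$$

again by the chain rule.

Discarding observations cannot reduce the Bayes risk, so $n\mathbb E\operatorname{Var}(F|V,Y)\ge\mathsf b$. Since $Z_i$ is a function of $(V,U)$, we have $n\mathbb E\operatorname{Var}(F|V,U)\le\mathbb E|f-Z|^2$. Now (2.1) gives the inequality in (A.1).

Finally, $h(1)=0$, so $-h'(t)=h(\varepsilon)/(1-\varepsilon)$ for some $t\in(\varepsilon,1)$. At this $t$, (A.1) and (2.2) give (A.2). □

*Step 1: describing the oracle.* Let $J\subset\{1,\dots,M\}$ be a function of $\vartheta$, with entropy $\operatorname{Ent}(J)$. Let $P_J$ be the orthogonal projector onto the span of $\{f_j:j\in J\}$. Write $r_J$ for its rank and $r=\mathbb Er_J\le\mathbb E|J|$. For $\tau>0$ and an independent standard normal vector $\xi$, take

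$$Z=P_J(f+\tau\xi),\qquad\Theta=(J,Z).$$

Then

$$\mathbb E|f-Z|^2=\mathbb E|f-P_Jf|^2+\tau^2r.\tag{A.3}$$

If $r=0$, then $h\le\operatorname{Ent}(J)$, and the bounds on $h$ below are immediate. Assume that $r>0$.

Let $\hat Z$ be a function of $(J,\mathcal D_t)$ with values in the range of $P_J$. We claim that

$$\mathbb E|Z-\hat Z|^2\le w\tau^2r\quad\Longrightarrow\quad h(t)\le\operatorname{Ent}(J)+\frac r2\log w.\tag{A.4}$$

Indeed, $h(t)\le\operatorname{Ent}(J)+I(Z;\vartheta,\mathbf Y|J,\mathcal D_t)$. Given $(\vartheta,\mathbf Y,\mathcal D_t)$, the law of $Z$ is $N(P_Jf,\tau^2P_J)$. The information is at most the mean divergence of this law from any law depending only on $(J,\mathcal D_t)$. Choosing $N(\hat Z,w\tau^2P_J)$ gives the bound

$$\mathbb E\Big[\frac{r_J}{2}(\log w-1)+\frac{|Z-\hat Z|^2}{2w\tau^2}\Big]\le\frac r2\log w.$$

*Step 2: predicting $Z$ from part of the data.* Take $\tau^2=c_*$. If $\mathsf b\le\mathbb E|f-Z|^2$, then (A.7) below follows from (A.3). Otherwise (A.1) shows that $A_t>B_t$ for all $t$, and Assumption (A3) yields

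$$nA_t\le-\kappa h'(t).\tag{A.5}$$

Fix $t\le1/2$. Let $Q$ be the diagonal matrix with entries $\mathbf 1\{i\notin N_t\}/(1-t)$. These entries are independent, with mean one and variance $t/(1-t)\le1$. Hence

$$\mathbb E|Z-P_JQf|^2=c_*r+\frac{t}{1-t}\,\mathbb E\sum_if^2(X_i)(P_J)_{ii}\le(c_*+L^2)r.$$

Put $\bar f=\mathbb E[f|\mathcal D_t,\Theta]$, $\hat f=\mathbb E[f|\mathcal D_t]$ and $\hat Z=P_JQ\hat f$. Since $Z$, $P_J$ and $Q$ are functions of $(\mathcal D_t,\Theta)$, Jensen's inequality gives

$$\mathbb E|Z-P_JQ\bar f|^2\le(c_*+L^2)r.$$

By the definition of $A_t$,

$$\mathbb E|P_JQ(\bar f-\hat f)|^2\le\mathbb E|Q(\bar f-\hat f)|^2=\frac{nA_t}{1-t}\le2nA_t.$$

The last two displays and (A.5) imply

$$\mathbb E|Z-\hat Z|^2\le2(c_*+L^2)r-4\kappa h'(t).\tag{A.6}$$

*Step 3: a differential inequality.* Set

$$z(t)=\exp\{-2(h(t)-\operatorname{Ent}(J))/r\},\qquad\alpha=2(1+L^2/c_*),\qquad\beta=2\kappa/c_*.$$

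By (A.6), we may apply (A.4) with $w=\alpha+\beta z'/z$. This gives

$$1\le\alpha z(t)+\beta z'(t),\qquad0\le t\le1/2.$$

The function $z$ is positive and nondecreasing. Integrating over $[0,\varepsilon]$, with $\varepsilon=a/(1+a)\le1/2$, gives $\varepsilon\le(\alpha\varepsilon+\beta)z(\varepsilon)$. Since $c_*\le\kappa$ and $a\le1$,

$$\frac1{z(\varepsilon)}\le\alpha+\frac\beta\varepsilon\le\frac{6(L^2+\kappa)}{ac_*}.$$

Now (A.2), (A.3) and $\Gamma(R)\le c_*R$ yield

$$\mathsf b\le\mathbb E|f-P_Jf|^2+c_*r+(1+a)c_*\Big\{\operatorname{Ent}(J)+\frac r2\log\frac{6(L^2+\kappa)}{ac_*}\Big\}.\tag{A.7}$$

*Step 4: conclusion.* The weights $\pi_J=2^{-|J|-1}\binom M{|J|}^{-1}$ sum to less than one. Therefore

$$\operatorname{Ent}(J)\le\mathbb E\log\frac1{\pi_J}\le\mathbb E\Big[|J|\log\frac{2eM}{|J|\vee1}\Big]+\log2.$$

As $r\le\mathbb E|J|$ and $2e^2\sqrt6<37$, (A.7) implies

$$\mathsf b\le\mathbb E\Big[|f-P_Jf|^2+(1+a)c_*|J|\log\frac{K_aM}{|J|\vee1}\Big]+2c_*.$$

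For each $\vartheta$, choose $J$ to minimize the expression in brackets. Then $\mathsf b/n$ is at most the prior mean of the right side of (3.1). By Lemma B.1, the minimum of (2.4) is at most $2c_*/n$. □

### A.2. Proof of Corollary 3.2

The map $k\mapsto k\log(K_aM/k)$ is increasing on $[1,M]$. The (MS), (S) and (L) bounds follow by restricting the infimum in (3.1). The (L) bound also covers (C) when $M\le\sqrt n$.

For $M>\sqrt n$, put $\ell=\log(eM/\sqrt n)$ and $x=\sqrt{n/\ell}=1/\psi_{n,M}$. If $x<1$, use $\|\tilde f-f\|_n^2\le4L^2$. Otherwise let $m=\lfloor x\rfloor$, so that $x/2\le m\le M$. By Maurey's argument [5, Lemma B.1], some $\lambda$ with $M(\lambda)\le m$ has a squared error exceeding that of the (C) oracle by at most $L^2/m$. Moreover,

$$\log(eM/m)\le\ell+\log(2\sqrt\ell)\le2\ell.$$

The total remainder is thus at most a constant times $1/x+x\ell/n=2\psi_{n,M}$. □

### A.3. Proof of Theorem 3.3

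In each case we apply (A.2) with $\varepsilon=0$, and then Lemma B.1.

For (MS), let $\Theta$ be the index of a function $f_j$ closest to $f$, and let $Z=f_\Theta$. Then $h(0)\le\log M$.

For (S), use Step 1 above with $\tau=L$ and with $J$ a best subset of size $D$. Then $\operatorname{Ent}(J)\le D\log(eM/D)$ and $\mathbb E|Z|^2\le L^2(n+r)$. Applying (A.4) with $\hat Z=0$ gives

$$h(0)\le D\log\frac{eM}D+\frac r2\log\Big(1+\frac nr\Big)\le D\log\frac{eM}D+\frac D2\log\Big(1+\frac nD\Big).$$

Together with (A.3), this proves the first (S) bound. The choice $\Theta=Z=f$ gives $\mathsf b\le n\Gamma(\infty)$, which proves the second. □

### A.4. Proof of Theorem 4.1

We first take $V$ constant. Put $G=\omega(F-\mathbb EF)$, so that $|G|\le2/3$. The statistic $\Psi=e^{\mathrm i\omega(Y-\mathbb EF)}/\varphi$ satisfies

$$|\Psi|\le2,\qquad\mathbb E[\Psi|U,F]=e^{\mathrm iG}.$$

Pinsker's inequality, applied to the real and imaginary parts of $\Psi$, gives

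$$\operatorname{Var}\mathbb E[\sin G|U]\le8I,\qquad\operatorname{Var}\mathbb E[\cos G|U]\le8I.$$

Next,

$$\tfrac56\mathbb EG^2\le\mathbb E[G\sin G]=\mathbb E\big[\mathbb E[G|Y]\operatorname{Im}\Psi\big]\le2\omega\sqrt B.$$

Hence $\mathbb E(1-\cos G)\le\mathbb EG^2/2\le\frac32\omega\sqrt B$.

For $|x|\le2/3$ we have $|x-\sin x|\le x^2/9\le(1-\cos x)/3$. The triangle inequality for standard deviations now yields

$$\omega\sqrt A\le\sqrt{8I}+\tfrac13\big\|\mathbb E[1-\cos G|U]\big\|_{L_2}\le\tfrac43\sqrt{8I}+\tfrac12\omega\sqrt B.$$

Squaring,

$$A\le\frac B2+\frac{256}{9\omega^2}I.$$

This inequality is linear in $(A,B,I)$, so it extends to all schemes by conditioning on $V$. It implies $A\le\max(B,57I/\omega^2)$. For a single law, a suitable $\omega$ exists by continuity of its characteristic function at zero. □

### A.5. Proof of Theorem 4.2

The upper bounds are again linear in $(A,B,I)$, so we take $V$ constant.

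*Proof of (i).* We may assume that the divergence is finite, so that $P_1\ll P_0$. Let $U=F$ equal $x_1$ with probability $\varepsilon$ and $x_0$ otherwise, and let $Y$ have law $P_k$ given $F=x_k$. Then $I\le\varepsilon\mathrm{KL}(P_1,P_0)$. In terms of the densities $p_0,p_1$,

$$A-B=\varepsilon(x_1-x_0)^2\int\frac{(1-\varepsilon)p_0p_1}{(1-\varepsilon)p_0+\varepsilon p_1}.$$

The integral tends to one as $\varepsilon\to0$, by dominated convergence. The claim follows from (2.3). Such rare two-point priors are classical in sparse estimation [12].

*Proof of (ii).* Part (i) gives $c_*\ge2\sigma^2$. Let $\mathrm{mmse}(\gamma)$ be the Bayes risk for $F$ in Gaussian noise of variance $1/\gamma$. This function is nonincreasing, and $I(F;Y)=\frac12\int_0^{1/\sigma^2}\mathrm{mmse}(\gamma)\,d\gamma$ by [14]. Hence

$$\mathbb E\operatorname{Var}(F|Y)\le2\sigma^2I(F;Y)=2\sigma^2I+2\sigma^2I(F;Y|U)\le2\sigma^2I+\mathbb E\operatorname{Var}(F|U).$$

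The last step uses the same integral formula conditionally on $U$. Now apply (2.1).

*Proof of (iii).* Let $c_0$ be the right side of (4.1), and put $k_t=1/\{\sigma^2+4L^2t(1-t)\}$. Direct integration gives

$$\int_0^1(1-t)k_t\,dt=\frac12\int_0^1k_t\,dt=\frac1{c_0}.$$

Write $\mu=\mathbb EF$, $s=\operatorname{Var}F$ and $v=s+\sigma^2$. We have $s=\operatorname{Cov}(\mathbb E[F|Y],Y)\le\sqrt{Bv}$ and $A\le s$. Therefore

$$A-B\le A-s^2/v\le A\sigma^2/v.\tag{A.8}$$

Let $p$ be the density of $Y$, and let $q$ be its density given a value of $U$. Let $u$ be the mean of $q$, and put $d=u-\mu$ and $p_t=(1-t)p+tq$. As in [19], Taylor's formula and the Cauchy–Schwarz inequality give

$$\mathrm{KL}(q,p)=\int_0^1(1-t)\int\frac{(q-p)^2}{p_t}\,dy\,dt\ge d^2\int_0^1\frac{1-t}{\operatorname{Var}(p_t)}\,dt.$$

Since $\operatorname{Var}(p)\le v$ and $\operatorname{Var}(q)\le\sigma^2+L^2-u^2$,

$$\operatorname{Var}(p_t)\le v+te_t\le\frac v{\sigma^2}(\sigma^2+te_t),\qquad e_t=L^2-u^2+(1-t)d^2\ge0.$$

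The inequality $1/x\ge k+k^2(1/k-x)$ yields

$$\int_0^1\frac{1-t}{\sigma^2+te_t}\,dt\ge\frac1{c_0}+\int_0^1t(1-t)k_t^2\{4L^2(1-t)-e_t\}\,dt.$$

The weight $t(1-t)k_t^2$ is symmetric about $1/2$. The expression in braces is affine in $t$, and its value at $1/2$ is $L^2+u^2-d^2/2\ge L^2-\mu^2\ge0$. So the last integral is nonnegative.

Averaging over $U$ gives $I\ge A\sigma^2/(vc_0)$. With (A.8), this proves $c_*\le c_0$. It also gives $A\le(1+L^2/\sigma^2)c_0I$.

For the converse, take $0<\sigma'<\sigma$ and $b=\sqrt{L^2+\sigma'^2}$. The two laws on $\{-b,b\}$ with means $\pm L$ have variance $\sigma'^2$, and their divergence is $2(L/b)\operatorname{arsinh}(L/\sigma')$. They form the extremal pair in the Kearns–Saul inequality [16]. Convolve both with a centered uniform law of small width. The divergence is unchanged and the variances remain below $\sigma^2$. Apply (i) and let $\sigma'\uparrow\sigma$. □

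### A.6. Proof of Theorem 5.1

Put $q=\lfloor M/D\rfloor$ and $m=\lfloor(\log q)/(I+\delta)\rfloor$. Both tend to infinity. We generate a *block* with $m$ positions as follows.

1. Draw independent copies $V_1,\dots,V_m$ of $V$. Given these, draw $U_{jk}$, $j\le q$, $k\le m$, independently from the law of $U$ given $V=V_k$. Call the array of all these variables $\mathcal C$.
2. Draw an independent uniform index $j^*\le q$.
3. Independently for each $k$, draw $(F_k,\nu_k,Y_k)$ from its conditional law given $(V,U)=(V_k,U_{j^*k})$.

The vectors $(V_k,U_{j^*k},F_k,\nu_k,Y_k)$ are independent copies of the scheme. Lemma B.2 shows that, uniformly in $k$,

$$\mathbb E\operatorname{Var}(F_k|\mathcal C,Y_1,\dots,Y_m)\ge\mathbb E\operatorname{Var}(F|V,Y)-o(1).\tag{A.9}$$

Take $D$ independent blocks, and assign $n'=\min(n,Dm)$ of their positions to distinct design points. At an assigned point, let the value of $f$ and the error law be the corresponding $F_k$ and $\nu_k$. At the other points, let $f=0$ and use a fixed law from $\mathcal W$.

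Each block contributes $q$ functions to the dictionary. Its $j$th function equals $\mathbb E[F|V=V_k,U=U_{jk}]$ at the point assigned to position $k$, and vanishes outside the block. The remaining $M-Dq$ functions are zero. Assumption (A2) holds, and the dictionary depends only on the arrays.

Select the function with index $j^*$ in each block. Their sum is admissible for (S), and for (MS) if $D=1$. Its mean squared error is $(n'/n)\mathbb E\operatorname{Var}(F|V,U)$. On the other hand, by (A.9) and the independence of the blocks, the posterior mean given the arrays and the data has mean squared error at least

$$(n'/n)\{\mathbb E\operatorname{Var}(F|V,Y)-o(1)\}.$$

By (2.1), for some realization of the arrays, the conditional Bayes risk exceeds the conditional mean of the oracle error by at least $(n'/n)(A-B-o(1))$. This difference is a lower bound for $\Delta$. Finally, $n'/n=(1+o(1))\min\{1,R/(I+\delta)\}$. □

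### A.7. Proof of Corollary 5.2

Passing to subsequences, we may assume that $R\to R_0\in[0,\infty]$.

Suppose that $R_0=0$. Theorem 5.1 gives $\liminf\Delta/R\ge(A-B)/(I+\delta)$. The supremum of the right side over schemes and $\delta>0$ is $c_*$. In case 1, Theorem 3.1 gives $\limsup\Delta/R\le(1+a)c_*$ for every $0<a\le1$. In case 3, Theorem 3.3 gives $\Delta/R\le c_*$. Since $\Gamma(R)/R\to c_*$, the claims follow.

Suppose that $R_0>0$. Theorem 5.1 gives $\liminf\Delta\ge A-B$ for every scheme with $A>B$ and $I<R_0$. The function $\Gamma$ is continuous on $(0,\infty]$, because it is concave and every scheme has $I<\infty$. Hence $\liminf\Delta\ge\Gamma(R_0)>0$. Theorem 3.3 gives $\limsup\Delta\le\Gamma(R_0)$, where for finite $R_0$ we use $D/n=R/\log(M/D)\to0$. □

## APPENDIX B: TECHNICAL LEMMAS

**Lemma B.1.** *Let $g$ be any real function of $\vartheta$. Then*

$$\min_T\sup_\vartheta\{\mathbb E_\vartheta|T-f|^2-g(\vartheta)\}=\sup_\Pi\mathbb E_\Pi\{|f-\mathbb E_\Pi[f|\mathbf Y]|^2-g(\vartheta)\}.$$

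*Here $T$ ranges over measurable maps $\mathbb R^n\to[-L,L]^n$, the prior $\Pi$ ranges over finitely supported laws, and the minimum is attained.*

*Proof.* These maps form a convex, weakly compact subset of $L_2$ of the standard Gaussian measure. Since $\mathbf Y$ has a density, each risk is well defined on this set. It is convex, and norm continuous by dominated convergence, hence weakly lower semicontinuous.

Fan's theorem [13] allows minimum and supremum to be exchanged for a function that is convex and lower semicontinuous on a compact convex set in its first argument, and concave in its second. Apply it to $(T,\Pi)\mapsto\mathbb E_\Pi\{|T-f|^2-g(\vartheta)\}$. For fixed $\Pi$, the minimum is attained by the posterior mean. □

**Lemma B.2.** *Inequality (A.9) holds.*

*Proof.* By symmetry, take $k=1$. Put $O=(F_1,Y_1,\dots,Y_m)$ and let $\mathbb P$ be the law of $(\mathcal C,O)$. Let $\mathbb Q$ be obtained from $\mathbb P$ by making $O$ and $(U_{jk})$ conditionally independent given $(V_k)$, with the same conditional marginals.

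Under $\mathbb Q$, every function of $(\mathcal C,Y_1,\dots,Y_m)$ predicts $F_1$ with mean squared error at least $\mathbb E\operatorname{Var}(F|V,Y)$. The loss of a predictor with values in $[-L,L]$ is at most $4L^2$. It therefore suffices to show that the total variation distance between $\mathbb P$ and $\mathbb Q$ tends to zero.

Writing $p$ for conditional densities in the scheme, we have $d\mathbb P/d\mathbb Q=q^{-1}\sum_j\ell_j$, where

$$\ell_j=\frac{p(F_1,Y_1|V_1,U_{j1})}{p(F_1,Y_1|V_1)}\prod_{k=2}^m\frac{p(Y_k|V_k,U_{jk})}{p(Y_k|V_k)}.$$

Under $\mathbb Q$, given $O$ and $(V_k)$, the $\ell_j$ are i.i.d. with mean one. Split each of them at the level $b=e^{m(I+\delta/2)}$. The part below this level has conditional variance at most $b$. Hence

$$\mathbb E_{\mathbb Q}\Big|\frac1q\sum_j\ell_j-1\Big|\le\sqrt{\frac bq}+2\mathbb E_{\mathbb Q}[\ell_1\mathbf 1\{\ell_1>b\}]\le e^{-m\delta/4}+2\Pr\{\log\ell_{j^*}>m(I+\delta/2)\}.$$

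The last probability refers to the original block. There, $\log\ell_{j^*}$ is the sum of one finite random variable with a fixed law and $m-1$ i.i.d. integrable variables with mean $I$. The probability tends to zero by the law of large numbers. □
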